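\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\def\E{\mathbb E}
\def\P{\mathbb P}
\def\ep{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of the OSSS-type inequality for uniformly drawn subsets of fixed size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The OSSS inequality bounds the variance of a Boolean function of independent bits in terms of the
influences of the bits and the probabilities that a decision tree reveals them. Van den Berg and
Don proved a similar bound for a uniformly drawn $k$-element subset of an $n$-element set, with
$k/n$ bounded away from $0$ and $1$.

We give a short, self-contained proof of their theorem. The new idea is to weight two independent
samples by the distance between them. With this weight there is no need for a case distinction, a
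concentration estimate or a separate treatment of small $n$, and the constant comes out as
$n^2/(k(n-k))$. As an illustration of the method we also show that the inequality holds with the
constant $8$ for all $0<k<n$.
\end{abstract}

\section{Introduction}

\subsection{Background and main results}

The inequality of O'Donnell, Saks, Schramm and Servedio \cite{OSSS05} says that a function of
independent bits cannot have large variance if its influential bits are rarely revealed by an
algorithm that computes it. Duminil-Copin, Raoufi and Tassion \cite{DRT19} extended it to
monotonic measures and deduced sharp phase transitions for random-cluster and Potts models.
Van den Berg and Don \cite{BD} then found a version for $k$-out-of-$n$ measures, which are not
monotonic, and applied it to percolation with a fixed number of occupied vertices. The purpose of
this paper is to give a simpler proof of their inequality.

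\smallskip
We begin with the definitions, which agree with those of \cite{BD}.

Let $E$ be a set of $n$ points and let $0<k<n$. We identify a string $\omega\in\{0,1\}^E$ with the
set $\{e:\omega_e=1\}$. The {\it $k$-out-of-$n$ measure} $P=P_{k,E}$ is the uniform distribution on
the strings with exactly $k$ ones. An event $A\subset\{0,1\}^E$ is {\it increasing} if every
superset of a member of $A$ belongs to $A$. For such an event, a point $e$ is {\it $0$-pivotal} in
$\omega$ if $\omega\notin A$ and $\omega\cup\{e\}\in A$. The probability of this under $P$ is
denoted by $I(e)$.

A {\it decision tree} $T$ examines the points of $E$ in an order $e_1,\dots,e_n$. The point $e_1$ is
fixed, and each later $e_t$ is a function of $e_1,\dots,e_{t-1}$ and of the values of the input
$\omega$ at those points. Let $\tau=\tau(\omega)$ be the first $t\geq1$ such that the strings that
agree with $\omega$ on $e_1,\dots,e_t$ are all in $A$ or all outside $A$. The set of
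{\it revealed} points is $Q=Q(\omega)=\{e_1,\dots,e_\tau\}$, and we put
\[
\delta_e=P(e\in Q),\qquad \bar\delta=\frac1n\sum_{e\in E}\delta_e .
\]

\begin{thm}\label{main}
For all $0<k<n$, every increasing event $A\subset\{0,1\}^E$ and every decision tree $T$, the
inequality
\begin{equation}\label{eq-main}
P(A)\,(1-P(A))\;\leq\; C\left(\sum_{e\in E}I(e)\,\delta_e+\sum_{e\in E}I(e)\,\bar\delta\right)
\end{equation}
holds with $C=n^2/(k(n-k))$. In particular:

(a) If $n$ is even and $k=n/2$, it holds with $C=4$.

(b) If $\ep\in(0,1/2]$ and $\ep n\leq k\leq(1-\ep)n$, it holds with $C=1/(\ep(1-\ep))$.
\end{thm}

\begin{rem}
Parts (a) and (b) are the two parts of Theorem 1.1 in \cite{BD}. The constants are left
unspecified there, apart from the value $C=20$ for part (a) when $n\geq10$.
\end{rem}

The proof rests on two lemmas of a few lines each, and uses no result from the literature. In
Section \ref{sec-density} we estimate its last step more carefully and find that the dependence on
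$\ep$ in part (b) can be removed altogether.

\subsection{Other related work}

The closest work is \cite{BD}, which contains the only earlier proof that we know of. We take from
it the random matching between two independent samples and the resulting sequence of interpolating
strings, which adapts the hybrid argument of \cite{OSSS05}. What we add is the weighting by
distance, together with Lemma \ref{lem-weight}, which shows that the weighting costs nothing. We
also replace the analysis of conditional distributions in \cite{BD} by a single involution.

Involutions of this kind have precedents. For product measures, exchanging two independent samples
on a set built by a decision tree preserves their joint distribution; this is a lemma of Gladkov and
Zimin, see \cite[Section 3]{G24}. For $k$-out-of-$n$ measures, van den Berg and Jonasson \cite{BJ12}
proved a BK inequality by fixing the points where two samples agree and grouping the others into
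random pairs.

For product measures, Lee \cite{L10} gave a short inductive proof of the OSSS inequality. The
extensions in \cite{Hu20,PV26,MP26} all assume some form of monotonicity of the measure. A
different lower bound on influences under $k$-out-of-$n$ measures, not involving decision trees, is
the KKL-type inequality of O'Donnell and Wimmer \cite{OW13}.

\subsection{Organization of the paper}

Sections \ref{sec-prelim} and \ref{sec-proof} contain the complete proof of Theorem \ref{main}.
Section \ref{sec-remarks} compares it with the proof in \cite{BD}. Section \ref{sec-density}, which
is not needed for Theorem \ref{main}, gives the constant that is independent of $k$ and $n$.

\section{Proof of the main result}

\subsection{The construction and two preliminary lemmas}\label{sec-prelim}

Let $X$ and $Y$ be independent with distribution $P$, and let
\[
D=|X\setminus Y|=|Y\setminus X|.
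\]
For an event $G$ we write $\E[D;\,G]$ for $\E[D\,1_G]$.

\begin{lem}\label{lem-weight}
$\displaystyle \E[D;\,X\in A,\,Y\notin A]\;\geq\;\frac{k(n-k)}{n}\,P(A)\,(1-P(A))$.
\end{lem}

\begin{proof}
Put $p=P(A)$, $\rho=k/n$ and $c_e=\mathrm{Cov}_P(1_A,\omega_e)$. Since $\sum_e\omega_e$ is
constant, $\sum_e c_e=0$. As $D=\sum_e X_e(1-Y_e)$, the left-hand side equals
\begin{align*}
\sum_e \P(X\in A,\,X_e=1)\,\P(Y\notin A,\,Y_e=0)
&=\sum_e\big(p\rho+c_e\big)\big((1-p)(1-\rho)+c_e\big)\\
&=n\rho(1-\rho)\,p(1-p)+\sum_e c_e^2. \qedhere
\end{align*}
\end{proof}

Given $X$ and $Y$, choose uniformly one of the $D!$ matchings between $X\setminus Y$ and
$Y\setminus X$. Call it $M$, and regard it as a set of $D$ disjoint unordered pairs. For a set $N$ of
disjoint pairs, let $\omega^N$ be the string $\omega$ with the two values in each pair of $N$
exchanged. Thus $Y^M=X$. For a single pair $\{e,f\}$ we write $\omega^{(e,f)}$.

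Run $T$ on the input $X$. For $0\leq t\leq n$, let $M_t$ consist of the pairs of $M$ in which
neither point is examined during the first $\min(t,\tau)$ steps. So
$M=M_0\supset M_1\supset\dots\supset M_n$. Define
\[
\Phi_t(X,Y,M)=(X^{M_t},\,Y^{M_t},\,M).
\]

\begin{lem}\label{lem-switch}
The map $\Phi_t$ preserves the distribution of $(X,Y,M)$, and leaves $D$ and $M_0,\dots,M_t$
unchanged. The map $\Phi_n$ also leaves $1_A(X)$ unchanged.
\end{lem}

\begin{proof}
A pair of $M$ has one point in $X\setminus Y$ and one in $Y\setminus X$, and exchanging its values
in both strings only reverses these roles. So the image is again a possible triple, with the same
$D$ and hence the same probability $\binom nk^{-2}/D!$.

The string $X^{M_t}$ agrees with $X$ at every point examined in the first $\min(t,\tau)$ steps.
These steps are therefore identical on the two inputs, including the decision whether to stop and,
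if the tree stops, its answer. Hence $M_0,\dots,M_t$ are unchanged, and for $t=n$ so is $1_A(X)$.
Since $M_t$ is unchanged, $\Phi_t$ is its own inverse, and so it preserves the distribution.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec-proof}

Let $N_t=M_{t-1}\setminus M_t$. Then
\begin{align}
\E[D;\,X\in A,\,Y\notin A]
&=\E[D;\,Y^{M_0}\in A,\,Y^{M_n}\notin A]\nonumber\\
&\leq\sum_{t=1}^n\E[D;\,Y^{M_{t-1}}\in A,\,Y^{M_t}\notin A]\nonumber\\
&=\sum_{t=1}^n\E[D;\,Y^{N_t}\in A,\,Y\notin A].\label{eq-chain}
\end{align}
The first line is Lemma \ref{lem-switch} for $\Phi_n$, together with $Y^{M_0}=X$. The second holds
because a sequence that starts in $A$ and ends outside $A$ must leave $A$ at some step. The third is
Lemma \ref{lem-switch} for $\Phi_t$, which turns $Y$ into $Y^{M_t}$ and $Y^{N_t}$ into
$Y^{M_{t-1}}$.

Each $N_t$ is either empty, and then contributes nothing, or consists of one pair. The pairs that
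occur are those pairs of $M$ that meet $Q(X)$, each exactly once. Given $X$ and $Y$, two points
$e\in X\setminus Y$ and $f\in Y\setminus X$ are matched with probability $1/D$, and {\it this cancels
the weight $D$}. So, by the independence of $X$ and $Y$, \eqref{eq-chain} reads
\begin{equation}\label{eq-pairs}
\E[D;\,X\in A,\,Y\notin A]\;\leq\;\sum_{e\neq f}\delta(e,f)\,I(e,f),
\end{equation}
where the sum is over ordered pairs, and
\begin{align*}
\delta(e,f)&=\P\big(X_e=1,\ X_f=0,\ e\text{ or }f\text{ is in }Q(X)\big),\\
I(e,f)&=\P\big(Y_e=0,\ Y_f=1,\ Y\notin A,\ Y^{(e,f)}\in A\big).
\end{align*}
Clearly $\delta(e,f)\leq\delta_e+\delta_f$. On the event defining $I(e,f)$ we have
$Y^{(e,f)}\subset Y\cup\{e\}$, so $e$ is $0$-pivotal in $Y$ because $A$ is increasing. Hence
$I(e,f)\leq I(e)$. Now Lemma \ref{lem-weight} and \eqref{eq-pairs} give
\[
\frac{k(n-k)}{n}\,P(A)(1-P(A))\;\leq\;\sum_{e,f}(\delta_e+\delta_f)\,I(e)
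\;=\;n\sum_e I(e)\,(\delta_e+\bar\delta),
\]
which is \eqref{eq-main}. \qed

\subsection{Remarks on the proof}\label{sec-remarks}

(a) The strings $Y^{M_t}$ are the strings ${\bf Z}^{(t)}$ of \cite{BD}. That paper works without a
weight, so the factor $1/D$ remains and has to be bounded. This is done by splitting according to
whether $D$ is at least a small multiple of $n$. The part where $D$ is small then needs an estimate
of its own, which is absorbed into the left-hand side by means of the concentration of $D$. That
works for large $n$, and the remaining $n$ are covered by a finiteness argument. Here
Lemma \ref{lem-weight} takes the place of all these steps. The statements on conditional
distributions in \cite{BD} (Lemmas 2.2 and 2.3 and Claim 2.4) are replaced by
Lemma \ref{lem-switch}.

\smallskip\noindent
(b) Remark 2.5 of \cite{BD} warns that the event that $A$ separates $X$ from $Y$ need not be
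negatively correlated with the event that $D$ is small. Since $\E[D]=k(n-k)/n$,
Lemma \ref{lem-weight} says that the corresponding statement about the {\it mean} of $D$ is always
true. After the weighting, the mean is all that matters.

\smallskip\noindent
(c) Lemma \ref{lem-weight} and inequality \eqref{eq-pairs} hold for all events, increasing or not.
The proof also allows the tree to stop as soon as membership of $A$ is determined among the strings
with $k$ ones (a variant mentioned in \cite{BD}), because $X^{M_n}$ is such a string.

\section{A constant that does not depend on the density}\label{sec-density}

The bounds on $\delta(e,f)$ and $I(e,f)$ used above ignore the prescribed values at $e$ and $f$.
Taking them into account shows that \eqref{eq-main} always holds with $C=8$.

\begin{thm}\label{thm-density}
For all $0<k<n$, every increasing event $A$ and every decision tree $T$,
\[
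P(A)\,(1-P(A))\;\leq\;2\sum_{e\in E}I(e)\,\delta_e+8\sum_{e\in E}I(e)\,\bar\delta .
\]
\end{thm}

\begin{proof}
Put $m=k(n-k)/n$ and fix $e\in E$. By Lemma \ref{lem-weight} and \eqref{eq-pairs} it suffices to
show that
\begin{equation}\label{eq-goal}
\sum_{f\neq e}\delta(e,f)\,I(e,f)\leq m\,I(e)\,(2\delta_e+8\bar\delta).
\end{equation}
Write $\delta(e,f)=a_f+b_f$, where
\[
a_f=P(\omega_e=1,\,\omega_f=0,\,e\in Q),\qquad
b_f=P(\omega_e=1,\,\omega_f=0,\,e\notin Q,\,f\in Q).
\]
We have $a_f\leq\delta_e$ and $I(e,f)\leq I(e)$. Since the input has $n-k$ zeros and $k$ ones, also
$\sum_f a_f\leq(n-k)\delta_e$ and $\sum_f I(e,f)\leq k\,I(e)$. Therefore
\begin{equation}\label{eq-a}
\sum_{f\neq e}a_f\,I(e,f)\leq\min(k,n-k)\,\delta_e\,I(e)\leq 2m\,\delta_e\,I(e).
\end{equation}

To bound $\sum_f b_f$, let the tree run on after time $\tau$, and put $\xi_t=\omega_{e_t}$ for
$1\leq t\leq n$. The map $\omega\mapsto\xi$ is a bijection that preserves the number of ones, so
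$\xi$ is uniform among the strings with $k$ ones. Let $t\leq n-1$ and condition on the first $t-1$
steps, which determine $e_t$ and whether $t\leq\tau$. The remaining $k'\leq k$ ones and
$z'\leq n-k$ zeros are uniformly arranged on the $n-t+1$ unexamined points. So
$(\xi_{n-1},\xi_n)$ equals $(1,0)$ with conditional probability $k'z'/((n-t+1)(n-t))$, and the same
holds for $(\omega_e,\omega_{e_t})$ if $e\notin\{e_1,\dots,e_t\}$. Setting
$s_t=P(t\leq\tau,\ \xi_{n-1}=1,\ \xi_n=0)$, we obtain
\[
\sum_{f\neq e}b_f=\sum_{t=1}^{n-1}P(t\leq\tau,\ e\notin Q,\ \omega_e=1,\ \omega_{e_t}=0)
\leq\sum_{t=1}^{n-1}s_t,
\]
and $s_t\leq(4m/n)\,P(t\leq\tau)$ for $t\leq n/2$. The sequence $s_t$ is non-increasing, and
$\sum_t P(t\leq\tau)=\sum_f\delta_f=n\bar\delta$. Hence
\[
\sum_{f\neq e}b_f\leq2\sum_{1\leq t\leq n/2}s_t\leq 8m\,\bar\delta .
\]
Together with $I(e,f)\leq I(e)$ and \eqref{eq-a}, this proves \eqref{eq-goal}.
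\end{proof}

\end{document}
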